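\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\la}{\lambda}

\begin{document}

\title[Categories of Brauer type]{A short proof of the classification of diagram categories of Brauer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Barbier's classification of the monoidal supercategories of Brauer type, including the basis theorem. It uses no confluence argument, link invariant, quantum group or computer calculation. The conditions on the parameters come from identities on at most four strands. Linear independence comes from one module, built by adding an arc at a time. We also find that two degenerate families in the original list need an extra condition.
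\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diagram categories and their bases}
The Brauer category \cite{LZ}, the Birman--Wenzl--Murakami (BWM) category, the periplectic Brauer category \cite{KT} and the periplectic $q$-Brauer category \cite{RS} are each generated by a crossing $H$, a cup $U$ and a cap $A$. In each of them, Brauer diagrams give bases of the hom-spaces. Barbier \cite{Ba} calls such categories \emph{of Brauer type}, and classifies them.

The difficult part of a basis theorem is linear independence. For individual categories it has been obtained from an outside source, namely the Kauffman link invariant in the work of Morton and Wassermann \cite{MW} and a quantum supergroup in that of Rui and Song \cite{RS}. Barbier treats all cases together by rewriting. That proof uses twenty-one parameters, resolves more than thirty overlaps between relations, and solves the resulting polynomial system. Barbier and Schelstraete \cite{BS} have since developed a diamond lemma for linear monoidal categories and applied it to the wider class of categories of affine Brauer type, which we do not treat. Their criterion is again a list of critical branchings, partly implemented in computer algebra.

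The proof given here needs neither a theory of rewriting nor a list of overlaps. It rests on two observations.
\begin{itemize}
\item Up to a reflection, in every category of Brauer type a strand can be pulled across cups and caps from one side, at the cost of a scalar. This makes the equations short. It also lets us enlarge a module by laying a new arc in front of the old ones.
\item That construction defines every operator except those on the last strand. A dimension count shows that the enlarged module is free when its last two strands are ignored. Yoneda's lemma then supplies the missing operators, and their relations can be tested on one vector each.
\end{itemize}
Laying one strand in front of the others is the idea behind the descending diagrams of Lickorish and Millett \cite{LM} and of \cite{MW}. Proving independence by acting on the expected basis is van der Waerden's trick. It is also used in \cite[Section 8]{Ba}, where rewriting is what makes the action well defined.

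\subsection{The classification}
We write $H_i,U_i,A_i$ for a generator with $i-1$ strands to its left, read products from right to left, and put $E=UA$. Let $\eps=1$ if the cup and cap are even and $\eps=-1$ if they are odd. For a tuple $p=(\eps;\la,\la',a,b,c,\delta,\vs,e,e',f,f')$, let $\cC(p)$ be the strict monoidal supercategory generated by one object and $H,U,A$, with relations
\begin{gather}
H_1H_2H_1=H_2H_1H_2, \tag{R1}\\
H^2=a+bH+cE, \tag{R2}\\
HU=\la U,\qquad AH=\la' A,\qquad AU=\delta, \tag{R3}\\
A_1U_2=\vs,\qquad A_2U_1=\eps\vs, \tag{R4}\\
(H_1-f)U_2=e(H_2-f')U_1,\qquad A_2(H_1-f')=e'A_1(H_2-f). \tag{R5}
\end{gather}
The parameters have the same names as in \cite{Ba}.

\begin{definition}\label{def:adm}
The tuple $p$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $a\la\la'\neq0$ and $\la^2-b\la=\la'^2-b\la'=a+c\delta$, with $\la=\la'$ unless $c=\delta=0$;
\item[(A2)] $e^2=e'^2=\pm1$, with $ee'=1$ unless $\vs=c=\delta=0$;
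\end{enumerate}
and it is of one of the following three types:
\begin{enumerate}
\item[(B)] $\vs\neq0$, $e^2=\eps$, $f=f'=b$, $\la=\la'$ and $c\vs=-eb\la$;
\item[(P)] $(b,\vs)\neq(0,0)$, $e^2=-\eps$, $\{f,f'\}=\{0,b\}$, $c=0$ and
\[(f-f')e\delta=\vs(\la+\la'-b);\]
\item[(D)] $b=\vs=f=f'=0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
If $p$ is admissible, then $\cC(p)$ is of Brauer type. In particular, the standard expressions of the $(m,n)$-Brauer diagrams form a basis of $\Hom_{\cC(p)}(m,n)$. Conversely, every category of Brauer type is isomorphic, with its generators, to $\cC(p)$ for a unique admissible $p$.
\end{theorem}

This is the classification and basis theorem of \cite[Table 7.1 and Theorem 8.1]{Ba}, with one correction. In the two families of type (D), that table allows $e^2\neq e'^2$. For these values the relations force $UA=0$, so they must be removed; see Section~\ref{sec:table}.

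\subsection{Structure of the paper}
Section~\ref{sec:words} fixes notation and Section~\ref{sec:span} shows that the standard expressions span. Section~\ref{sec:scale} records two symmetries. In Section~\ref{sec:nec} we derive the conditions on the parameters. Linear independence is proved in Section~\ref{sec:nondeg} for $\vs\neq0$ and in Section~\ref{sec:deg} for $\vs=0$. Section~\ref{sec:table} compares the result with Barbier's table and recovers the statements on deformations.

We work over a field $\K$ of characteristic not $2$. Apart from basic facts on monoidal supercategories \cite{BE}, the proof of Theorem~\ref{thm:main} quotes only Tits' solution of the word problem for the symmetric group.

\section{Words and Brauer diagrams}\label{sec:words}

In this section we describe our categories by words and recall the standard expressions of \cite[Section 2]{Ba}.

The morphisms $H_i,U_i,A_i$ are called \emph{letters}. The number of strands to the right of a letter is left implicit, and an identity written with small indices is also meant with strands added on either side. As a linear category, $\cC(p)$ is generated by the letters, subject to (R1)--(R5) and the \emph{interchange relations}
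\[
h_{j+s-r}\,g_i=\pm\, g_i\,h_j\qquad(j\geq i+r).
\]
Here $g\colon r\to s$ and $h$ are generators. The sign is $\eps$ if neither of them is $H$, and $+$ otherwise. For instance, $U_3U_1=\eps U_1U_1$ and $A_1U_3=\eps E=A_3U_1$.

A \emph{word} is a composable product of letters. Its \emph{width} is the largest number of strands at any height. Let $\cC_w$ be the linear category with objects $0,\dots,w$ presented by the letters and relations of width at most $w$. A \emph{module of width $w$} is a $\cC_w$-module. Thus it consists of spaces $M_0,\dots,M_w$ with operators $H_i,U_i,A_i$ satisfying these relations.

An $(m,n)$-\emph{Brauer diagram} is a perfect matching of $m$ bottom and $n$ top points. For $m+n$ even there are $(m+n-1)!!$ of them. Following the strands of a word gives a Brauer diagram. A word is \emph{reduced} if it has no closed loops, no strand crosses itself, and no two strands cross twice. The \emph{flip} of a word is obtained by reversing it and exchanging $U$ with $A$.

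For $i<j$ put $C_{ij}=H_{j-1}\cdots H_{i+1}U_i$, a cup with ends $i$ and $j$. The \emph{standard expression} of a diagram is defined recursively.
\begin{itemize}
\item If there are cups, let $\{i,j\}$ be the one with the largest left end $i$. Take $C_{ij}$ times the standard expression of the diagram with this cup removed.
\item If there are caps but no cups, use the flip of this rule.
\item For a permutation, take a reduced expression in the $H_i$. By (R1) the choice does not matter.
\end{itemize}
Standard expressions are reduced and have width $\max(m,n)$.

\begin{definition}[{\cite[Definition 4.1]{Ba}}]
A strict monoidal supercategory is \emph{of Brauer type} if it is generated by one object, an even morphism $H\colon2\to2$ and morphisms $U\colon0\to2$, $A\colon2\to0$ of equal parity, such that $H$ is invertible and satisfies (R1), and the standard expressions form bases of the hom-spaces.
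\end{definition}

If (A1) holds, then (R2) and (R3) show that $H$ is invertible, with
\begin{equation}\label{eq:inv}
aH^{-1}=H-b-c\la^{-1}E.
\end{equation}

\section{Simplifying words}\label{sec:span}

We now show that the standard expressions span, as in \cite[Theorem 5.1]{Ba}, while keeping control of the width. In this section the parameters may lie in any commutative ring, provided that $e$ and $e'$ are invertible.

\begin{proposition}\label{prop:span}
Let $m,n\leq w$.
\begin{enumerate}
\item The standard expressions span $\Hom_{\cC_w}(m,n)$.
\item If $\vs$ is invertible, then so does any set of reduced words of width at most $w$ in which every $(m,n)$-Brauer diagram occurs.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{move} is one of the following replacements of a subword: a braid relation; an interchange, other than one replacing a product $UA$ by a product $AU$; or a slide $H_1U_2\leftrightarrow H_2U_1$ or $A_2H_1\leftrightarrow A_1H_2$. Write $x\sim y$ if moves lead from $x$ to $y$. Moves do not increase the width. Modulo words with fewer crossings, they multiply a word by a unit.

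Call a word \emph{tight} if no sequence of moves produces a subword
\[
H_iH_i,\quad H_iU_i,\quad A_iH_i,\quad A_iU_i\quad\text{or}\quad A_iU_{i\pm1}.
\]
We claim that every tight word can be moved to a standard expression.

Sliding gives a second form $C_{ij}\sim H_i\cdots H_{j-2}U_{j-1}$. Let $g$ be $H_k$ or $A_k$, and consider $gC_{ij}$.
\begin{itemize}
\item If $k<i-1$ or $k>j$, then $g$ passes below $C_{ij}$ by interchange.
\item If $i<k<j-1$, then $H_kC_{ij}\sim C_{ij}H_{k-1}$ by the braid relation. The word $A_kC_{ij}$ is not tight, since $A_kH_{k+1}H_k\sim A_{k+1}H_kH_k$.
\item If $k=i$ or $k=j-1$, then one of the two forms of $C_{ij}$ shows that $gC_{ij}$ is not tight. The same holds for $g=A_{i-1}$ and $g=A_j$.
\item Finally, $H_jC_{ij}=C_{i,j+1}$ and $H_{i-1}C_{ij}\sim C_{i-1,j}$.
\end{itemize}
So, inside a tight word, a cup $C_{ij}$ can be moved up past any crossing or cap.

We prove the claim by induction on the length of a tight word $x$. If $x$ contains a letter $U$, move the highest one up to get $x\sim C_{kl}y$. By induction we may take $y$ standard. Then $C_{kl}y$ is standard unless $y=C_{ij}y'$ with $k\leq i$. In that case $U_kC_{ij}\sim C_{i+2,j+2}U_k$, and we move this cup up past the crossings of $C_{kl}$. We obtain $x\sim C_{i'j'}y''$, where $\{i',j'\}$ is the cup with the largest left end, and we apply induction to $y''$.

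If $x$ contains $A$ but not $U$, use the flipped argument. If it contains only crossings, use Tits' theorem \cite[Theorem 3.3.1]{BB}: braid and commutation moves take a non-reduced word in the Coxeter generators to one containing a square, and they connect any two reduced expressions of a permutation. This proves the claim.

Each of the first three subwords in the list is a combination of words with fewer crossings and no greater width. The others can be deleted at the cost of a scalar. By induction on the number of crossings, and then on the length, a word with $r$ crossings is a combination of standard expressions with at most $r$ crossings. This gives (1).

A reduced word stays reduced throughout this process, so only the subwords $A_iU_{i\pm1}$ can appear in it. It therefore has as many crossings as its standard expression. If $\vs$ is invertible, it is a unit multiple of that expression modulo words with fewer crossings. Hence (2) follows by triangularity.
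\end{proof}

For admissible $p$, the first half of Theorem~\ref{thm:main} is now reduced to
\begin{equation}\label{eq:goal}
\dim\Hom_{\cC(p)}(m,n)\geq(m+n-1)!!\qquad(m+n\text{ even}).
\end{equation}
This is unaffected by extending the field, so in proving it we may take square roots freely.

\section{Flipping and rescaling}\label{sec:scale}

The two symmetries in this section are those of \cite[Section 9]{Ba}, except that our scalars may depend on the position of a letter. Both preserve the dimensions of hom-spaces.

\subsection{Flipping}
The flip preserves the interchange relations and the set of standard expressions. It turns (R1)--(R5) into the same relations with
\[
\la\leftrightarrow\la',\qquad e\leftrightarrow e',\qquad f\leftrightarrow f',\qquad \vs\mapsto\eps\vs .
\]
It preserves admissibility, because for $\vs\neq0$ we have $e'=\eps e$ in type (B) and $e'=-\eps e$ in type (P). Likewise, the flip of a category of Brauer type is again of Brauer type.

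\subsection{Rescaling}
Let $p$ be admissible and $\alpha,\gamma\neq0$. Choose $s,t$ with $s^2=t^2=\pm1$, and with $st=1$ unless $\vs=c=\delta=0$. Substitution shows that
\[
\gamma H_i,\qquad t^{i-1}U_i,\qquad \alpha s^{i-1}A_i
\]
satisfy the interchange relations and (R1)--(R5) for a new admissible tuple. In it $\la,\la',b,f,f'$ are multiplied by $\gamma$, and
\[
(\eps,\,e,\,e',\,\vs,\,\delta,\,a,\,c)\mapsto
(t^2\eps,\;te,\;se',\;\alpha t\vs,\;\alpha\delta,\;\gamma^2a,\;\gamma^2c/\alpha).
\]
The two underlying linear categories are therefore isomorphic.

\section{Deriving the conditions}\label{sec:nec}

In this section $\cC$ is a category of Brauer type, and we show that its parameters are admissible. Expanding in the standard bases gives unique scalars satisfying (R2), (R3) and
\begin{gather*}
A_1U_2=\vs,\qquad A_2U_1=\vs',\\
H_1U_2=dU_1+eH_2U_1+fU_2,\qquad A_2H_1=d'A_1+e'A_1H_2+f'A_2 .
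\end{gather*}

\begin{lemma}\label{lem:basic}
Condition (A1) and the relations (R4) and (R5) hold. Moreover, $\vs(ee'-1)=0$ and $f,f'\in\{0,b\}$.
\end{lemma}

\begin{proof}
Since $H$ is invertible, $\la\la'\neq0$. If $a=0$, then (R2) would give $H=b+c\la^{-1}E$, which is impossible. Computing $H^2U$, $AH^2$, $AHU$ and $H^3$ in two ways gives the rest of (A1). From $A_1A_3U_2=\eps A_1A_1U_2$ we get $\vs'=\eps\vs$. Next,
\[
\vs'H=H_1A_3U_2=A_3H_1U_2=\eps(d+ef')E+ee'\vs'H+(ed'+f)\vs'.
\]
So $d=-ef'$ and $\vs(ee'-1)=0$. Flipping gives $d'=-e'f$, and (R5) follows.

Put $Y=e(H_3-f')$, so that $H_2U_3=YU_2+fU_3$. Then
\begin{align*}
H_1H_2H_1U_3&=YH_1U_2H_1+fU_3H_1^2,\\
H_2H_1H_2U_3&=H_2YH_1U_2+fYU_2H_1+f^2U_3H_1 .
\end{align*}
We compare the coefficients of the basis element $U_3H_1=C_{34}H$ of $\Hom(2,4)$. The morphisms $YU_2$ and $YH_1U_2$ lie in the span of $C_{12}$, $C_{13}$, $C_{23}$, $C_{14}$, $C_{24}$ and $C_{12}H$. Multiplying these by $H$ on the right produces no term $C_{34}H$. Neither does multiplying by $H_2$ on the left. Indeed, $H_2C_{14}=C_{14}H$ and $H_2C_{12}H=C_{13}H$, while the other four products are elements of $\Hom(1,3)$ with a straight strand added on one side. Hence $fb=f^2$, and flipping gives $f'b=f'^2$.
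\end{proof}

\begin{lemma}\label{lem:eta}
The scalar $\eta=\eps e^2$ satisfies $\eta^2=1$ and $\eta(b-2f')=b-2f$.
\end{lemma}

\begin{proof}
Put $\Pi=U_1U=\eps U_3U$ and $\Omega=U_2U$. The quotient $\Hom(0,4)/\K\Pi$ has basis $\Omega,H_3\Omega$. The commuting operators $H_1,H_3$ act on it, and $E_1,E_3$ act as zero. In this quotient (R5) gives
\[
(H_1-f)\Omega=eH_2\Pi=\eta(H_3-f')\Omega .
\]
So $H_1-f=\eta Z$ on the whole quotient, where $Z=H_3-f'$. Since $f,f'\in\{0,b\}$, relation (R2) becomes
\[
Z^2=a+(b-2f')Z,\qquad \eta^2Z^2=a+(b-2f)\eta Z .
\]
The operators $1$ and $Z$ are independent and $a\neq0$, so the lemma follows.
\end{proof}

\begin{proposition}\label{prop:nec}
The parameters of $\cC$ are admissible.
\end{proposition}

\begin{proof}
Multiply the first relation of (R5) by $H_1$ and use $f(b-f)=0$. This gives
\begin{equation}\label{eq:pull}
eH_1H_2U_1=aU_2+e(b-f)(H_2-f')U_1+(c\vs+ef'\la)U_1 .
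\end{equation}
By (R1), the operator $H_2-\la$ kills $H_1H_2U_1$. It also kills $U_2$, and hence the sum of the last two terms of \eqref{eq:pull}. Suppose that $f=f'=0\neq b$. Then $(H_2-\la)(ebH_2+c\vs)U_1=0$. The coefficients of $U_2$ and $U_1$ give $c\vs=0$ and $eab=0$, a contradiction.

After a flip we may therefore assume $f=b$. The same argument now shows that the last term of \eqref{eq:pull} vanishes, so
\begin{equation}\label{eq:cup}
c\vs=-ef'\la,\qquad H_1H_2U_1=ae^{-1}U_2 .
\end{equation}
Multiplying the second relation of (R5) by $H_2$ gives
\begin{equation}\label{eq:cap}
A_2H_1H_2=ae'A_1+(f'\la'+e'c\vs)A_2=ae'A_1 .
\end{equation}
For the last equality, either $f'=c\vs=0$, or $c\vs\neq0$ and then $\la=\la'$ and $ee'=1$.

Evaluating $A_2H_1H_2U_1$ by \eqref{eq:cup} and by \eqref{eq:cap} gives $\delta(ee'-1)=0$. By (R1), conjugation by $H_1H_2$ takes $H_1$ to $H_2$, and conjugation by $H_2H_1$ takes $H_2$ to $H_1$. So (R2) yields
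\[
cH_1H_2E_1=cE_2H_1H_2,\qquad cH_2H_1E_2=cE_1H_2H_1 .
\]
The first identity says that $c(ee'-1)=0$. In the second, the coefficient of $H_2U_1A_2$ is $ce(b-f')$ on the left and $0$ on the right. Thus $c(b-f')=0$.

If $b\neq0$, then Lemma~\ref{lem:eta} and its flip show that $e^2=e'^2$, and that $\eta=1$ for $f'=b$ and $\eta=-1$ for $f'=0$. If $b=0$, then \eqref{eq:cup} and its flip $A_1H_2H_1=ae'^{-1}A_2$ both hold, and
\begin{equation}\label{eq:extra}
\eps a^2e^{-2}E=A_1H_2H_3(H_1H_2U_1)=(A_1H_2H_1)H_3H_2U_1=\eps a^2e'^{-2}E .
\end{equation}
So again $e^2=e'^2$, and (A2) is proved.

Finally, put $\rho=A_1H_2U_1$. Capping the first relation of (R5) with $A_1$ and the second with $U_1$ gives
\begin{equation}\label{eq:rho}
(\la'-f)\vs=e(\rho-f'\delta),\qquad(\la-f')\eps\vs=e'(\rho-f\delta).
\end{equation}
Eliminating $\rho$, and using $\vs ee'=\vs$, we find
\begin{equation}\label{eq:loop}
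(f-f')e\delta=\vs\bigl(\la'-f-\eta(\la-f')\bigr).
\end{equation}

If $b=\vs=0$, we are in type (D), so assume otherwise. If $\eta=1$, then $f'=b$. Now \eqref{eq:cup} shows that $\vs\neq0$, and \eqref{eq:loop} that $\la=\la'$. This is type (B). If $\eta=-1$, then $f'=0$, so $cb=c\vs=0$ and $c=0$. Together with \eqref{eq:loop}, this is type (P).
\end{proof}

There is thus a functor $\cC(p)\to\cC$ for an admissible $p$. It maps a spanning set to a basis, by Proposition~\ref{prop:span}, so it is an isomorphism. This proves the second half of Theorem~\ref{thm:main}.

\section{Bases when \texorpdfstring{$\vs\neq0$}{the snake is non-zero}}\label{sec:nondeg}

We now prove \eqref{eq:goal} for admissible $p$ with $\vs\neq0$. By Section~\ref{sec:scale} we may assume that $f=b$, $\eps=\vs=1$ and $e=a$. Then $e'=a^{-1}$, and the two types read
\begin{align*}
\text{(B)}\quad&a^2=1,\quad f'=b,\quad\la'=\la,\quad c=-ab\la;\\
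\text{(P)}\quad&a^2=-1,\quad f'=c=0,\quad ab\delta=\la+\la'-b .
\end{align*}
In both cases $c=-af'\la=-af'\la'$, so $aH^{-1}=H-b+af'E$.

\subsection{The rotated crossing}
Put
\[
R=a(H-f')+bE .
\]
Given (R2)--(R4), we have
\begin{align*}
H_1U_2-R_2U_1&=a(H_1^{-1}U_2-H_2U_1),\\
A_1H_2-A_2R_1&=a(A_1H_2^{-1}-A_2H_1).
\end{align*}
Relation (R5) says that the left-hand sides vanish. So its two halves can be written as
\begin{alignat}{2}
H_1U_2&=R_2U_1,&\qquad\text{or equivalently}\qquad H_1H_2U_1&=U_2, \tag{S1}\\
A_1H_2&=A_2R_1,&\qquad\text{or equivalently}\qquad A_2H_1H_2&=A_1. \tag{S2}
\end{alignat}

\begin{lemma}\label{lem:R}
The morphism $R$ has an inverse $G$. The identities (a) and (b) below hold in $\cC_2$, and (c) and (d) hold in $\cC_3$.
\begin{enumerate}
\item[(a)] $GU=\la'U$, $AG=\la A$ and $G^2=a+bG+cE$.
\item[(b)] $\la'RH^{-1}=a\la'+bE+cR$.
\item[(c)] $R_2R_1U_2=U_1$, $A_1R_2R_1=A_2$ and $R_2R_1H_2=H_1R_2R_1$.
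\item[(d)] $H_2G_1U_2=U_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In type (B) we have $R=H^{-1}$, so (a), (c) and (d) restate the defining relations. In both types $cRH=c=-af'\la'$, so multiplying (b) by $H$ on the right turns it into the definition of $R$.

Now assume type (P). Since $a(\la+\la')+b\delta=ab$, we have
\[
R^2=-a-bH+ab^2E=-a+abR .
\]
Hence $G=aR+b=b-H+abE$ is inverse to $R$, and (a) follows. By (S1) and (S2),
\[
R_1U_2=aH_1U_2+bU_1=G_2U_1,\qquad A_1R_2=aA_1H_2+bA_2=A_2G_1,
\]
which gives the first two identities of (c). Next, $R_2R_1=-H_2H_1+abU_2A_2H_1+bH_1U_2A_1$, so
\begin{align*}
R_2R_1H_2&=-H_2H_1H_2+abU_2A_1+bH_1U_2A_1H_2,\\
H_1R_2R_1&=-H_1H_2H_1+abU_2A_1+bH_1U_2(aA_2H_1+bA_1).
\end{align*}
These agree by (R1) and (S2). Finally,
\[
G_1U_2=-aH_1^{-1}U_2+abU_1=-a(H_2-b)U_1=H_2^{-1}U_1. \qedhere
\]
\end{proof}

The next lemma reduces the braid relation to a check on a single vector.

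\begin{lemma}\label{lem:ker}
Suppose that operators on three given strands satisfy (R2)--(R5). Then the kernel of $\Delta=H_1H_2H_1-H_2H_1H_2$ is stable under $H_1$ and $H_2$.
\end{lemma}

\begin{proof}
By (R2),
\begin{align*}
\Delta H_1+H_2\Delta&=H_1H_2H_1^2-H_2^2H_1H_2=b\Delta+c(H_1H_2E_1-E_2H_1H_2),\\
\Delta H_2+H_1\Delta&=H_1^2H_2H_1-H_2H_1H_2^2=b\Delta+c(E_1H_2H_1-H_2H_1E_2).
\end{align*}
Both terms in the first bracket equal $U_2A_1$. If $c\neq0$, then $R=H^{-1}$, and both terms in the second bracket equal $U_1A_2$.
\end{proof}

\subsection{The module}
Define vector spaces by $M_0=\K$, $M_1=0$ and
\[
M_{n+2}=\bigoplus_{j=1}^{n+1}T_jM_n ,
\]
where $T_j$ is the inclusion of the $j$th copy of $M_n$. So $\dim M_n=(n-1)!!$ for even $n$. One should picture $T_jx$ as $x$ with a new arc in front of it, joining the \emph{marked} point $j$ to the last point. We write $M^{[k]}$ for the family $(M_{n+k})_{n\geq0}$, with letters acting on the first $n$ strands only.

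The operators will obey the following rules, which are read as maps defined on $M_n$. First, if a letter $g$ involves neither the marked strand nor the last one, then
\begin{equation}
gT_j=T_{j'}\hat g. \tag{T1}
\end{equation}
Here $j'$ is the position of the marked strand above $g$, and $\hat g$ is $g$ with these two strands erased. This rule covers every cup to the left of the last strand. Next, for $1\leq j\leq n$,
\begin{gather}
H_jT_{j+1}=T_j,\qquad H_jT_j=(a+cE_j)T_{j+1}+bT_j, \tag{T2}\\
A_jT_{j+1}=B_j,\qquad A_jT_j=\la'B_j, \tag{T3}
\end{gather}
where $B_j=R_{n-1}\cdots R_{j+1}R_j$ and $B_n=1$. Finally,
\begin{equation}
U_{n+1}=T_{n+1}. \tag{T4}
\end{equation}
Let $\Omega_0=1\in M_0$, and let $\Omega_k=U_k\Omega_{k-1}\in M_{2k}$ be $k$ nested cups.

\begin{theorem}\label{thm:module}
The family $M$ is a $\cC(p)$-module satisfying (T1)--(T4). For all $m$ and $n$, the map $\Hom_{\cC(p)}(m,n)\to M_{n+m}$ given by $x\mapsto x\Omega_m$ is surjective. In particular, \eqref{eq:goal} holds.
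\end{theorem}

\begin{proof}
We construct a module of width $w$ satisfying (T1)--(T4) by induction on the even number $w$. For $w=2$, let $U=T_1$, $H=\la$ and $AT_1=\delta$. The relations hold by (A1).

Suppose that the construction is done for some $w\geq2$. Two identities hold in this module. By (T2), (T4) and repeated use of (S1),
\begin{equation}\label{eq:TB}
T_j=H_j\cdots H_nU_{n+1}=B_{j+1}U_j\quad\text{on }M_n\qquad(n+2\leq w).
\end{equation}
Also, $B_j$ carries strand $j$ to the last position. If a letter $g$ does not involve that strand, then Lemma~\ref{lem:R}(c) and interchange give
\begin{equation}\label{eq:nat}
B_{j'}\,g=\hat g\,B_j ,
\end{equation}
where $\hat g$ is $g$ with that strand erased.

\emph{Step 1: the letters away from the last strand.}
The rules (T1)--(T3) define all operators into or out of $M_{w+2}$ that do not involve the last strand. We show that they make $M^{[1]}$ a module of width $w+1$. Each relation is tested on the image of each $T_j$. If the marked strand is not one of the strands entering the relation from below, then (T1) reduces it to the same relation in width at most $w$. So we may assume that it is one of them.

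Consider an interchange relation between a letter $g$ and a letter $h$ that meets the marked strand. If $h$ is a cap, the relation is \eqref{eq:nat}. If $h=H_j$, then (T1) and (T2) reduce it to the commutation of $g$ with $E_j=U_jA_j$ on the image of $T_{j+1}$. When $g$ is a cup, this follows from the cases already treated. So cups satisfy all interchange relations, and the commutation then follows for every $g$.

For the other relations we number the entering strands from $1$, and use $B_1=B_2R_1$. No strand enters $HU=\la U$ or $AU=\delta$, so these hold. By \eqref{eq:TB} and Lemma~\ref{lem:R}(a),
\begin{align*}
A_2U_1T_1&=A_2T_3U_1=B_2U_1=T_1,\\
A_1U_2T_1&=A_1T_1U_1=\la'B_2R_1U_1=B_2U_1=T_1,
\end{align*}
which is (R4). The relation $AH=\la'A$ holds on $T_2$ by definition, and
\[
A_1H_1T_1=(a+c\delta+b\la')B_1=\la'^2B_1=\la'A_1T_1 .
\]
Relation (R2) holds on $T_2$ by definition. It then holds on $T_1=H_1T_2$, because $cE$ commutes with $H$. For (S1) we have
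\[
H_1H_2U_1T_1=H_1H_2T_3U_1=T_1U_1=U_2T_1 .
\]
For (S2) we use whichever form is convenient:
\begin{align*}
A_1H_2T_3&=A_1T_2=B_2R_1=A_2R_1T_3,\\
A_2H_1T_2&=A_2T_1=T_1A_1=A_1T_3=A_1H_2^{-1}T_2,\\
A_2H_1T_1&=B_2(a\la'+cR_1+bE_1)=\la'B_2R_1H_1^{-1}=A_1H_2^{-1}T_1 .
\end{align*}
The last line uses $A_2T_1=T_1A_1=B_2E_1$ and Lemma~\ref{lem:R}(b). Finally, both sides of (R1) send $T_3$ to $T_1H_1$. By Lemma~\ref{lem:ker}, (R1) also holds on $T_2=H_2T_3$ and on $T_1=H_1T_2$.

\emph{Step 2: generators.}
By \eqref{eq:TB} and induction on $n$, the module of width $w$ is generated by $\Omega_0$. For a word $x\colon0\to n$, the rules (T1) and (T2) give $T_jx\Omega_0=H_j\cdots H_nx\Omega_1$. So $M^{[1]}$ is generated by $\Omega_1$.

Let $k\geq1$, with $2k\leq w+2$ and $n+k\leq w+2$. As $x$ runs over the standard expressions $k\to n$, the words $xU_k\cdots U_2$ are reduced and have width at most $w+1$. They represent every $(1,n+k-1)$-Brauer diagram. So Proposition~\ref{prop:span}(2), applied to $M^{[1]}$, shows that
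\begin{equation}\label{eq:gen}
M_{n+k}\text{ is spanned by the vectors }x\Omega_k,\quad x\colon k\to n\text{ standard}.
\end{equation}
By Proposition~\ref{prop:span}(1), this is also true for $k=0$ and $n\leq w$.

\emph{Step 3: the letters on the last strand.}
For $n\leq w$, the map $\Hom_{\cC_w}(2,n)\to M_{n+2}$ given by $x\mapsto x\Omega_2$ is onto, by \eqref{eq:gen}. By Proposition~\ref{prop:span}(1), the dimension of its source is at most that of its target. So it is bijective, and $M^{[2]}$ is the free module of width $w$ on $\Omega_2$. Hence there are unique module maps
\[
H_*\colon M^{[2]}\to M^{[2]},\quad \Omega_2\mapsto G_1\Omega_2,
\qquad\quad
A_*\colon M^{[2]}\to M,\quad \Omega_2\mapsto\Omega_1 .
\]
We take these as the crossing and the cap on the last two strands. They extend the operators already defined. For $w\geq4$, those were given by the same formulas at the previous stage. For $w=2$ we have $\Omega_1=A_1\Omega_2$, so $H_*\Omega_1=A_1G_1\Omega_2=\la\Omega_1$ and $A_*\Omega_1=A_1\Omega_1=\delta$.

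The last cup is defined by (T4), and (T1) says that it is a module map $M\to M^{[2]}$. Since all three are module maps, all interchange relations of width at most $w+2$ now hold.

\emph{Step 4: the relations on the last strand.}
Let $r$ be the difference of the two sides of one of (R1)--(R5), placed on the last strands, with $k$ strands entering. It commutes with the letters to its left. By \eqref{eq:gen}, it is therefore enough to show that $r\Omega_k=0$. This argument stays within width $w+2$, except when $k=3$ and $w=2$.

For $k=0$ the relations hold in $M_2$. For $k=1$ we have $A_2U_3\Omega_1=\Omega_1$ by (T3), and $A_3U_2\Omega_1=\Omega_1$ by definition. By Lemma~\ref{lem:R}(d) in $M^{[1]}$,
\[
H_2H_3U_2\Omega_1=H_2G_1U_2\Omega_1=U_1\Omega_1=U_3\Omega_1 .
\]
For $k=2$ we use Lemma~\ref{lem:R}(a). It gives $A_3H_3\Omega_2=G\Omega_1=\la'A_3\Omega_2$. It also gives (R2), because $H_3^2\Omega_2=G_1^2\Omega_2$ and $E_3\Omega_2=U_3\Omega_1=U_1\Omega_1=E_1\Omega_2$.

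For $k=3$, number the last four strands $1,\dots,4$. We must show that
\[
\Gamma=A_3H_2-A_2H_3^{-1}\qquad\text{and}\qquad\Delta=H_2H_3H_2-H_3H_2H_3
\]
vanish. The relations proved so far give
\[
A_3H_2U_1=A_3H_1^{-1}U_2=H_1^{-1}=A_2U_1H_1^{-1}=A_2H_3^{-1}U_1 .
\]
They also give $H_3H_2U_1=H_1^{-1}H_2^{-1}U_3$, and hence
\[
H_2H_3H_2U_1=H_1^{-1}H_2^{-1}H_1U_3=H_3H_2U_1H_1=H_3H_2H_3U_1 .
\]
So $\Gamma U_1=\Delta U_1=0$. In this numbering $\Omega_3=U_1\Omega_2$, which settles the case $w\geq4$.

For $w=2$, the space $M_4$ has basis $\Pi=U_1\Omega_1$, $\Omega_2$ and $H_3\Omega_2=H_2^{-1}\Pi$. We have just seen that $\Gamma\Pi=\Delta\Pi=0$. Moreover,
\begin{align*}
\Gamma\Omega_2&=\la\Omega_1-A_2R_1\Omega_2=\la\Omega_1-A_1H_2\Omega_2=0,\\
\Gamma H_3\Omega_2&=(A_3U_3-A_2U_2)\Omega_1=0 .
\end{align*}
So $\Gamma=0$. By Lemma~\ref{lem:ker}, the kernel of $\Delta$ is stable under $H_2$ and $H_3$. Being finite-dimensional, it is stable under their inverses. It contains $\Pi$, so it is all of $M_4$.

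This completes the induction. The surjectivity is \eqref{eq:gen}.
\end{proof}

\section{Bases when \texorpdfstring{$\vs=0$}{the snake is zero}}\label{sec:deg}

It remains to prove \eqref{eq:goal} for admissible $p$ with $\vs=0$. Rescaling with $t=e^{-1}$, $s=e'^{-1}$ and a suitable $\gamma$, we may assume that $e=e'=a=1$.

\subsection{Type (P)}
Here $b\neq0$ and $c=\delta=0$. Let $h$ be an indeterminate. Keep the other parameters and put
\[
\vs=h,\qquad\delta=h(\la+\la'-b)/(f-f').
\]
This tuple is admissible over $\K(h)$, because $(\la-\la')(\la+\la'-b)=0$. Over $\K[h]$, the standard expressions span by Proposition~\ref{prop:span}. They are independent by Theorem~\ref{thm:module} over $\K(h)$. So they form a basis over $\K[h]$, and we may set $h=0$.

\subsection{Type (D) with \texorpdfstring{$c=0$}{c=0}}
Now $\la,\la'\in\{\pm1\}$, and we use a variant of the marked diagrams of Kujawa and Tharp \cite{KT}. Fix $m$. Let $V_n$ be spanned by the $(m,n)$-Brauer diagrams in which every cup and cap is oriented and the set of all cups and caps is totally ordered. We declare that reversing a cup multiplies a diagram by $\la$, reversing a cap by $\la'$, and a transposition of the order by $\eps$. So $V_n$ has one basis vector for each Brauer diagram.

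Let $H_i$ exchange the top points $i$ and $i+1$. Let $U_i$ insert a cup oriented from $i$ to $i+1$ and placed first in the order. Define $A_i$ as follows.
\begin{itemize}
\item If the top points $i$ and $i+1$ both lie on propagating lines, join them into a cap, oriented from $i$ to $i+1$ and placed first in the order.
\item If they form a cup, bring it to the first place, orient it from $i$ to $i+1$, delete it and multiply by $\delta$.
\item Otherwise the result is zero.
\end{itemize}
Relations (R1), (R2) and (R4) are immediate. So is (R3), given that $\la\delta=\la'\delta$. In (R5), both sides insert a cup on, or apply the cap rule to, the ordered pair of points $(1,3)$. Two distant cups or caps applied in the opposite order differ by one transposition of the order, so the interchange relations hold.

A standard expression sends the identity diagram to its own diagram, up to sign. This proves \eqref{eq:goal}.

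\subsection{Type (D) with \texorpdfstring{$c\neq0$}{c non-zero}}
Now $\la=\la'$ and $\la^2=1+c\delta$. Choose $\sigma=\pm1$ with $\la+\sigma\neq0$, and put $\mu=c/(\la+\sigma)$. Then
\[
\sigma+\mu\delta=\la,\qquad 2\sigma\mu+\mu^2\delta=c .
\]
Let $\cD$ be the category of the previous case with $(\la,\la',c)$ replaced by $(\sigma,\sigma,0)$. Write $S$ for its crossing, and put $H=S+\mu E$.

The two displayed equations give (R3) and (R2). Relation (R5) is unchanged, since $E_1U_2$, $E_2U_1$, $A_1E_2$ and $A_2E_1$ vanish. In (R1), the terms of degree at least two in $\mu$ vanish, because $E_iE_j=E_iS_jE_i=0$ for $\{i,j\}=\{1,2\}$. The terms of degree one agree in pairs, because $S_1E_2S_1=S_2E_1S_2$ and $S_i^2=1$.

We obtain a functor $\cC(p)\to\cD$. It is full, since $S=H-\mu E$. So \eqref{eq:goal} holds, and the proof of Theorem~\ref{thm:main} is complete.

\section{Connection with the known categories}\label{sec:table}

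In this last section we translate Theorem~\ref{thm:main} into the notation $\cC^{f,f'}_{\la',\vs}(\eps,e,e')$ of \cite{Ba}.

\subsection{Barbier's table}
By (A1), we have $\la'\in\{\la,b-\la\}$ and $a=\la^2-b\la-c\delta$. Splitting the three types according to $\la'$ and to the vanishing of $b$ and $\vs$ gives the thirteen rows of \cite[Table 7.1]{Ba}, as in Table~\ref{tab}. The delooping and pulling coefficients, which are separate parameters there, are given by \eqref{eq:rho}, \eqref{eq:pull} and its flip.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Type & $b\neq0$ & $b=0$\\
\hline
(B) & $\cC^{b,b}_{\la,\vs}$ & $\cC^{0,0}_{\la,\vs}$\\
\hline
(P), $\vs\neq0$ & $\cC^{b,0}_{\la,\vs}$, $\cC^{b,0}_{b-\la,\vs}$, $\cC^{0,b}_{\la,\vs}$, $\cC^{0,b}_{b-\la,\vs}$ & $\cC^{0,0}_{-\la,\vs}$\\
\hline
(P), $\vs=0$ & $\cC^{b,0}_{\la,0}$, $\cC^{b,0}_{b-\la,0}$, $\cC^{0,b}_{\la,0}$, $\cC^{0,b}_{b-\la,0}$ & \\
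\hline
(D) & & $\cC^{0,0}_{\la,0}$, $\cC^{0,0}_{-\la,0}$\\
\hline
\end{tabular}
\medskip
\caption{The thirteen families, sorted by type.}\label{tab}
\end{table}

The only difference is in the last line. When $c=\delta=0$, the conditions imposed on these two families in \cite{Ba} are $e^4=e'^4=1$. But \eqref{eq:extra} uses only the two pulling relations, and it forces $UA=0$ if $e^2\neq e'^2$, for instance if $e=1$ and $e'=\sqrt{-1}$. In that word the two relations overlap around an additional crossing, a situation missing from the list in \cite[Section 6]{Ba}. Overlaps with an additional crossing do appear among the critical branchings of \cite{BS}. No correction is needed if $-1$ is not a square in $\K$.

We also mention that the even category $\cC^{b,0}_{q,1}$ with $b=q-q^{-1}$ has loop value $\pm\sqrt{-1}\,(q+q^{-1})/(q-q^{-1})$, as does the planar algebra constructed by Liu \cite{Liu}. We have made no use of that construction.

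\subsection{Deformations}
The Brauer and periplectic Brauer categories have $\la=a=\vs=e=e'=1$ and $b=c=f=f'=0$, with $\la'=\eps=1$ and $\la'=\eps=-1$ respectively. By a \emph{deformation} of one of them we mean a category of Brauer type over $\K((h))$ whose parameters lie in $\K[[h]]$ and take the given values at $h=0$.

\begin{corollary}
Every deformation of the Brauer category is of the form $\cC^{b,b}_{\la,\vs}(+,1,1)$. Every deformation of the periplectic Brauer category is of the form $\cC^{b,0}_{b-\la,\vs}(-,1,1)$ or $\cC^{0,b}_{b-\la,\vs}(-,1,1)$, and these two are monoidal opposites of each other.
\end{corollary}

\begin{proof}
We have $\vs\neq0$. The fourth roots of unity $e$ and $e'$ are congruent to $1$ modulo $h$, so they equal $1$. Thus the type is (B) if $\eps=1$ and (P) if $\eps=-1$. In the second case $\la\neq\la'$, so $\la'=b-\la$ and $\delta=0$.

Reflecting (R1)--(R5) from left to right exchanges $f$ and $f'$, inverts $e$ and $e'$, and multiplies $\vs$ by $\eps$. Replacing $A$ by $\eps A$ restores $\vs$.
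\end{proof}

After rescaling to $a=\vs=1$, the first family is the BWM-category, and the second is the periplectic $q$-Brauer category of \cite{RS} with $q=\la$. The presentations are compared in \cite[Section 10]{Ba}.

\begin{thebibliography}{MW}

\bibitem[Ba]{Ba} S.~Barbier, \emph{Diagram categories of Brauer type}, arXiv:2406.18436 (version of June 2024).

\bibitem[BS]{BS} S.~Barbier and L.~Schelstraete, \emph{Monoidal Gr\"obner systems and categories of affine Brauer type}, arXiv:2609.25159.

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BE]{BE} J.~Brundan and A.~P.~Ellis, \emph{Monoidal supercategories}, Comm. Math. Phys. \textbf{351} (2017), 1045--1089.

\bibitem[KT]{KT} J.~R.~Kujawa and B.~C.~Tharp, \emph{The marked Brauer category}, J. London Math. Soc. \textbf{95} (2017), 393--413.

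\bibitem[LZ]{LZ} G.~I.~Lehrer and R.~B.~Zhang, \emph{The Brauer category and invariant theory}, J. Eur. Math. Soc. \textbf{17} (2015), 2311--2351.

\bibitem[LM]{LM} W.~B.~R.~Lickorish and K.~C.~Millett, \emph{A polynomial invariant of oriented links}, Topology \textbf{26} (1987), 107--141.

\bibitem[Liu]{Liu} Z.~Liu, \emph{Yang--Baxter relation planar algebras}, arXiv:1507.06030.

\bibitem[MW]{MW} H.~R.~Morton, \emph{A basis for the Birman--Wenzl algebra} (based on joint work with A.~J.~Wassermann, 1989), arXiv:1012.3116.

\bibitem[RS]{RS} H.~Rui and L.~Song, \emph{The periplectic $q$-Brauer category}, arXiv:2209.02324.

\end{thebibliography}

\end{document}
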